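\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Zl{{\Z_\ell}}
\def\M{{\mathcal M}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\G{\Gamma}
\def\ab{{\mathrm{ab}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inn}{inn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title{Rational points of universal curves via elliptic tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Watanabe on the generic curve of genus $g$ with a level structure in characteristic $p$. Its only rational points are the marked ones, and in the unmarked case its fundamental exact sequence does not split. The first theorem is proved by degenerating to curves with elliptic tails, with no fundamental groups and no passage to characteristic zero. The second is proved by carrying out the same count in the mapping class group. Both proofs work for all $g\geq3$, all $p$, and all levels prime to $p$.
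\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective geometrically connected curve of genus at least two over a field $F$, with separable closure $\bar F$ and absolute Galois group $G_F$. A point of $C(F)$ splits the exact sequence
$$1\to\pi_1(C_{\bar F})\to\pi_1(C)\to G_F\to1.$$
When $F$ is infinite and finitely generated, Grothendieck's section conjecture predicts that points correspond bijectively to $\pi_1(C_{\bar F})$-conjugacy classes of splittings. Hain \cite{Hain} verified this for the generic curve of genus $g\geq5$ in characteristic zero, and determined the rational points of the generic pointed curve. Watanabe \cite{Wat} carried these results to positive characteristic. The purpose of this paper is to give simpler proofs of Watanabe's theorems.

Fix a prime $p$, put $k=\bar\F_p$, and let $N\geq1$ be prime to $p$. Fix a primitive $N$th root of unity $\zeta\in k$. We write $\M_{g,n}[N]$ for the moduli stack of smooth $n$-pointed curves of genus $g$ with a symplectic basis, relative to $\zeta$, of the $N$-torsion of the Jacobian. The \emph{generic curve} is the fiber of the universal complete curve over the function field.

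\begin{bigtheorem}\label{thm:points}
Let $g\geq3$ and $n\geq0$, and let $K$ be the function field of $\M_{g,n/k}[N]$. The generic curve has no $K$-rational points other than its $n$ tautological points.
\end{bigtheorem}

Over $\C$ this goes back to Hubbard \cite{Hub} and Earle--Kra \cite{EK}. The 2014 version of \cite{Wat} proves it for $N=\ell^m$ when $g\geq4$, or when $g=3$, $p\geq3$ and $\ell=2$, and refers to the author's thesis for $g=3$, $p=2$. It proves the next theorem for $N=\ell^m$ and $g\geq4$.

\begin{bigtheorem}\label{thm:sections}
Let $g\geq3$, let $\F_q\subset k$ contain $\zeta$, and let $C$ be the generic curve over the function field $L$ of $\M_{g/\F_q}[N]$. Then $\pi_1(C)\to G_L$ has no continuous section.
\end{bigtheorem}

\begin{bigcorollary}\label{cor:conj}
The curve $C/L$ satisfies the section conjecture.
\end{bigcorollary}

Theorem \ref{thm:points} reduces at once to $n=0$, where the idea is as follows. Attach an elliptic tail at a moving point of a curve $X$ of genus $g-1$. A rational point of the generic curve specializes to a self-map of $X$, which acts on the Jacobian by an integer $c$. Now degenerate further, to an elliptic curve carrying $g-1$ tails. Translating all the tails together does not change the curve, and this forces $(g-1)c=1$. The full proof occupies Sections \ref{sec:moduli} and \ref{sec:tails} and one paragraph of Section \ref{sec:proofs}.

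For a section of fundamental groups, the same count gives $(g-1)c=1$ with $c\in\Zl$. A computation with two $4\times4$ matrices gives $c^2=1$, and this proves Theorem \ref{thm:sections}. These arguments replace the relative and weighted completions, Johnson's computation of the abelianized Torelli group, and Hain's Lie algebra calculations, on which \cite{Wat} rests. They also remove the appeal to monodromy on $p$-torsion. For Theorem \ref{thm:sections} only, we keep two reductions from \cite{Wat}: the extension of a generic section to the moduli space, due in essence to Stix \cite[Prop.~91]{Stix}, and the passage to characteristic zero through the covers of Pikaart and de Jong \cite{PdJ}. Both are proved in Section \ref{sec:monodromy}.

Several of the ideas have earlier sources. The divisibility of degrees by $g-1$ is known over $\C$ from Hain's Franchetta theorem with level \cite{HainT}. Without level structures, special stable curves were used by Schr\"oer \cite{Sch} for the Franchetta conjecture, and by Li, Litt, Salter and Srinivasan \cite{LLSS} for the section conjecture. The latter use the symmetries of a cycle of $g-1$ curves of genus one; a level structure destroys such symmetries, but it does not destroy translations. Chen \cite{Chen} and Chen--Salter \cite{CS} proved nonsplitting of the discrete Birman sequence over the Torelli group and its finite-index subgroups for $g\geq4$. The homomorphism $\phi$ of Section \ref{sec:mcg} is a pro-$\ell$ version of the one that \cite{CS}, following Mess, attaches to a handle-pushing subgroup. Luo and Watanabe proved profinite nonsplitting for $g\geq3$ by relative completion and Hodge theory \cite{LW1}. Their recent proof of the section conjecture for generic pointed curves in characteristic zero \cite{LW2} also builds on Hain's completions.

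\section{Moduli of Curves with a Level Structure}\label{sec:moduli}

Let $g\geq2$. The stack $\M_{g,n}[N]$ is smooth and geometrically connected, and it is a scheme if $N\geq3$ \cite[\S5]{DM}. The geometric generic curve has no nontrivial automorphism if $g\geq3$, and only the hyperelliptic involution if $g=2$ (see \cite{Poo}).

A stable curve is of \emph{compact type} if its dual graph is a tree. Its Jacobian is then the product of the Jacobians of its components, and in a family the Jacobians form a principally polarized abelian scheme. So level structures make sense for such curves. For $N\geq3$, denote by $M^c_g$ the moduli space over $k$ of curves of compact type with a level $N$ structure. It is a fine moduli scheme. Indeed, by Serre's lemma an automorphism preserving the level structure acts trivially on the Jacobian, so it fixes the dual tree and then each component pointwise.

Since $M^c_g$ is \'etale over $\overline{\M}_{g/k}$, it is smooth of dimension $3g-3$ and contains $\M_{g/k}[N]$ as a dense open subscheme. The total space of its universal curve is \'etale over $\overline{\M}_{g,1/k}$, so it too is smooth over $k$.

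\begin{lemma}\label{lem:self}
Let $X$ be the generic curve of genus $g\geq2$, over any extension $F$ of the function field of $\M_{g/k}[N]$. A nonconstant $F$-morphism $X\to X$ is the identity or, if $g=2$, the hyperelliptic involution.
\end{lemma}

\begin{proof}
We may take $F$ algebraically closed. The morphism factors as a Frobenius map $X\to X^{(p^r)}$ followed by a separable map $X^{(p^r)}\to X$, which is an isomorphism by Riemann--Hurwitz. If $r>0$, the moduli point of $X$ is fixed by the $p^r$-power Frobenius. It is then defined over a finite field, and is not generic. Hence $r=0$ and the morphism is an automorphism.
\end{proof}

\section{The Line Bundle of a Rational Point}\label{sec:tails}

In this section $g\geq3$ and $N\geq3$. Suppose that the generic fiber of the universal curve $\cC\to M^c_g$ has a rational point. Its closure $D$ is a Cartier divisor on the smooth variety $\cC$. Thus every curve $Z$ of compact type and genus $g$ with a level structure carries a line bundle $\cL_Z$, the pullback of $\cO(D)$. It has total degree $1$, and it is compatible with isomorphisms that preserve level structures.

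Write $(\Z/N)^{2g}=\Lambda_1\oplus\dots\oplus\Lambda_g$ as the sum of its standard hyperbolic planes, and put $B=M^c_{g-1}\times\M_{1,1/k}[N]$. Given $(X,E)\in B$ and a smooth point $y$ of $X$, let $X\cup_yE$ be the curve obtained by gluing $y$ to the origin of $E$. For each $i$ we can give it a level structure by assigning $\Lambda_i$ to $E$ and the other planes, in order, to $X$.

\begin{lemma}\label{lem:tail}
For each $i$ there are integers $e_i$ and $m_i$ such that, for all $(X,E)\in B(k)$ and all smooth points $y\in X(k)$, the curve $Z=X\cup_yE$ with this level structure satisfies:
\begin{enumerate}
\item $\cL_Z|_E$ has degree $e_i$;
\item the isomorphism class of $\cA_y:=\cL_Z|_X\otimes\cO_X(-m_iy)$ does not change as $y$ moves within one component of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cX\to B$ be the universal curve of genus $g-1$, and let $Y\subset\cX$ be the locus where it is smooth over $B$. Then $Y$ is irreducible, which gives (1).

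The gluing map $Y\to M^c_g$ has finite fibers and $\dim Y=3g-4$, so the generic point of $Y$ maps to a point $v$ of codimension one. By properness, $D$ is a section over the discrete valuation ring $\cO_v$. This section avoids the nodes because $\cC$ is regular. Hence, over the generic point of $Y$, we have $\cL_Z=\cO_Z(z)$ for a smooth point $z$ of $Z=X\cup_yE$. The point $z$ is rational over $k(Y)=F(X)$, where $F=k(B)$ and $X/F$ is the generic fiber of $\cX$.

If $z$ lies on $E$, then $\cL_Z|_X$ is trivial. Otherwise $z$ is the image of $y$ under an $F$-morphism $X\to X$. By Lemma \ref{lem:self}, the bundle $\cO_X(z)$ is then defined over $F$, or is $\cO_X(y)$, or is $\omega_X(-y)$. In every case there is an $m_i\in\{0,1,-1\}$ for which the generic $\cA_y$ is defined over $F$.

The bundles $\cA_y\otimes\cA_{y'}^{-1}$ form a family parametrized by the irreducible variety $Y\times_BY$, and we have just seen that its generic member is trivial. By semicontinuity, every member has a nonzero section. If $y$ and $y'$ lie on the same component of $X$, then $\cA_y\otimes\cA_{y'}^{-1}$ has degree $0$ on each component, as one sees by moving $y'$ to $y$. Since $X$ is connected and reduced, a nonzero section of such a bundle vanishes nowhere. This proves (2).
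\end{proof}

\begin{proposition}\label{prop:nopoint}
The generic curve over the function field of $\M_{g/k}[N]$ has no rational point.
\end{proposition}

\begin{proof}
Suppose that it has one, and keep the notation above. Choose elliptic curves $E_1,\dots,E_g$ over $k$ with level structures, and fix an index $j$. For a tuple $y=(y_i)_{i\neq j}$ of distinct points of $E_j(k)$, let $Z_y$ be the curve obtained by attaching $E_i$ to $E_j$ at $y_i$ for every $i\neq j$. Give it the level structure that assigns $\Lambda_i$ to $E_i$ for all $i$, and put
$$\cB_y=\cL_{Z_y}|_{E_j}\otimes\cO_{E_j}\Big(-\sum_{i\neq j}m_iy_i\Big).$$
Removing one tail $E_i$ leaves a stable curve of genus $g-1$, so Lemma \ref{lem:tail} shows that $\cB_y$ does not change when $y_i$ alone is moved. Any two tuples are joined by such moves. Hence $\cB_y\cong\cB$ is independent of $y$.

Translation $t_u$ by a point $u\in E_j(k)$ acts trivially on the Jacobian of $E_j$. Extended by the identity on the tails, it is therefore an isomorphism $Z_y\to Z_{y+u}$ that preserves level structures. It follows that $t_u^*\cB\cong\cB$ for all $u$, so $\deg\cB=0$. Adding the degrees of $\cL_{Z_y}$ on the components, we find
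$$\sum_{i\neq j}c_i=1,\qquad\text{where } c_i=m_i+e_i.$$
This holds for every $j$. So all the $c_i$ are equal to one integer $c$, and $(g-1)c=1$. This is impossible for $g\geq3$.
\end{proof}

\section{Monodromy Representations and Generic Sections}\label{sec:monodromy}

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, let $\ell\neq p$ be a prime, and let $\Pi$ be the pro-$\ell$ completion of $\pi_1(\Sigma)$. The center of $\Pi$ is trivial. Indeed, for an open normal subgroup $U$, the deck group $\Pi/U$ acts faithfully on $U^\ab$ by the Lefschetz formula, so a central element lies in every $U$. We identify $\Pi$ with its group of inner automorphisms $\inn(u):x\mapsto uxu^{-1}$.

A smooth proper curve $C\to T$ of genus $g$ over a connected noetherian $\Z[1/\ell]$-scheme has a monodromy representation
$$\rho:\pi_1(T)\to\Out(\Pi),$$
where $\Pi$ is identified with the pro-$\ell$ fundamental group of a geometric fiber. It is compatible with base change and change of base point, and over $\C$ it agrees with the topological monodromy \cite[XIII, \S4]{SGA1}, \cite[\S\S2.1--2.2]{PdJ}. A \emph{lift} of $\rho$ will mean a continuous homomorphism $\sigma$ to $\Aut(\Pi)$ that induces $\rho$.

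When $T=\Spec F$, let $\pi_1'(C)$ be the quotient of $\pi_1(C)$ by the kernel of $\pi_1(C_{\bar F})\to\Pi$. Since $\Pi$ has trivial center, conjugation gives
\begin{equation}\label{eq:fiber}
\pi_1'(C)=\Aut(\Pi)\times_{\Out(\Pi)}G_F.
\end{equation}
In particular, a section of $\pi_1(C)\to G_F$ gives a lift of $\rho$.

\begin{lemma}\label{lem:unram}
Let $T$ be a smooth connected variety over $\F_q$ with function field $L$, and let $C\to T$ be as above. Every lift $\sigma:G_L\to\Aut(\Pi)$ of the monodromy of $C_L$ factors through $\pi_1(T)$.
\end{lemma}

\begin{proof}
Let $I\subset D\subset G_L$ be the inertia and decomposition groups at a point of $T$ of codimension one, with residue field $F$. By purity of the branch locus \cite[X, 3.1]{SGA1}, it suffices to show that $\sigma(I)=1$.

On $D$, the representation $\rho$ factors through $D/I=G_F$, where it is the monodromy of $C_F$. By \eqref{eq:fiber}, $\sigma$ defines a homomorphism $s:D\to\pi_1'(C_F)$ over $G_F$. The group $s(I)=s(D)\cap\Pi$ is a quotient of $\Zl(1)$, the maximal pro-$\ell$ quotient of $I$.

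Let $V$ be an open characteristic subgroup of $\Pi$. The open subgroup $V\cdot s(D)$ of $\pi_1'(C_F)$ defines a geometrically connected \'etale cover $C'\to C_F$, whose geometric pro-$\ell$ fundamental group is $U=V\cdot s(I)$. Thus $s$ induces a $G_F$-equivariant map from $\Zl(1)$ to $U^\ab$, the Tate module of the Jacobian of $C'$. This map is zero. To see this, spread the Jacobian out over a variety with function field $F$ and take a closed point, with residue field of order $q'$. Its Frobenius acts on $\Zl(1)$ by $q'$, and on $U^\ab$ with eigenvalues of absolute value $\sqrt{q'}$, by Weil's theorem.

As $U/V$ is cyclic, we conclude that $s(I)\subset V$. The groups $V$ have trivial intersection, so $s(I)=1$.
\end{proof}

Let $W$ be the ring of Witt vectors of $k$, and lift $\zeta$ to a root of unity in $W$. A superscript $(p')$ denotes the maximal prime-to-$p$ quotient. We use the following two published results.
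\begin{enumerate}
\item[(a)] Suppose that a connected scheme $Y$ is the complement of a relative normal crossing divisor in a smooth proper $W$-scheme. Then $Y_k$ is connected, and $\pi_1(Y_k)^{(p')}\to\pi_1(Y)^{(p')}$ is an isomorphism \cite[XIII, 2.9--2.10]{SGA1}.
\item[(b)] Suppose that $N\geq3$ is odd or divisible by $4$. Let $G$ be the quotient of $\pi_1(\Sigma)$ by the $N$th powers and the fourth term of the lower central series. The moduli scheme ${}_GM_g$ of curves whose fundamental group is given a surjection to $G$, up to conjugacy, is the complement of a relative normal crossing divisor in a smooth proper $\Z[1/N]$-scheme \cite[Thm.~3.1.1 and proof of Prop.~2.3.6]{PdJ}.
\end{enumerate}

\begin{lemma}\label{lem:compare}
Let $N$ be as in \textup{(b)}, and put $M=\M_{g/W}[N]$. Then the map $\pi_1(M_k)^{(p')}\to\pi_1(M)^{(p')}$ is an isomorphism.
\end{lemma}

\begin{proof}
The kernel of the monodromy $\pi_1(M)\to\Out(G)$ defines a Galois cover $Y\to M$, and $Y$ is a connected component of ${}_GM_g\otimes W$. The Galois group $Q$ acts trivially on $G^\ab=(\Z/N)^{2g}$. Since $G$ is nilpotent of order prime to $p$, the order of $Q$ is prime to $p$. We therefore have an exact sequence
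$$1\to\pi_1(Y)^{(p')}\to\pi_1(M)^{(p')}\to Q\to1.$$
By (a) and (b), $Y_k$ is connected, so there is a corresponding sequence over $k$, and the map between the two sequences is an isomorphism on the left-hand terms. The five lemma completes the proof.
\end{proof}

\section{The Mapping Class Group and Its Handles}\label{sec:mcg}

This section is purely topological, and $\ell$ and $N$ may be arbitrary. Let $\G_g[N]$ be the group of mapping classes of $\Sigma$ that act trivially on $H_1(\Sigma,\Z/N)$. We write $[x,y]=xyx^{-1}y^{-1}$.

We first need a substitute for Lemma \ref{lem:self}. Let $X$ be a closed oriented surface of genus at least two, with pro-$\ell$ fundamental group $\Pi_X$ and standard generators $a_1,b_1,a_2,b_2,\dots$. Let $t$ be the automorphism that conjugates $a_1$ and $b_1$ by $[a_1,b_1]$ and fixes the other generators. It is induced by the Dehn twist about a separating curve.

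\begin{lemma}\label{lem:square}
Let $\phi$ be an automorphism of $\Pi_X$ that acts on $\Pi_X^\ab$ by a scalar $c$ and commutes with $t$ in $\Out(\Pi_X)$. Then $c^2=1$.
\end{lemma}

\begin{proof}
Let $L^r$ be the closed lower central series of $\Pi_X$, and work modulo $L^4$. Then $t(x)=\tau(x)x$ for a homomorphism $\tau:\Pi_X^\ab\to L^3/L^4$, the second Johnson invariant of $t$. Since $\phi$ acts on $L^3/L^4$ by $c^3$, we have $\phi t\phi^{-1}(x)=\tau(x)^{c^2}x$. By hypothesis, there is therefore a $u\in\Pi_X$ with
$$\tau(x)^{c^2-1}=[u,x]\qquad\text{for all }x.$$
Consider the unitriangular $4\times4$ matrices $\alpha=1+E_{12}+E_{34}$ and $\beta=1+E_{23}$ over $\Zl$, where the $E_{ij}$ are the matrix units. Define a representation of $\Pi_X/L^4$ by sending $a_1,b_2$ to $\alpha$, sending $b_1,a_2$ to $\beta$, and sending the other generators to $1$. It kills $x=a_1b_2^{-1}$, and it sends $\tau(x)=[[a_1,b_1],a_1]$ to $[[\alpha,\beta],\alpha]=1+2E_{14}$. Hence $2(c^2-1)=0$.
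\end{proof}

A \emph{handle} is a subsurface $S\subset\Sigma$ of genus one with one boundary component. Let $g\geq3$, and let $X$ be the surface of genus $g-1$ obtained by collapsing $S$ to a point $y$. Let $G_S\subset\G_g[N]$ be the group of classes that have a representative equal to the identity on $S$.

We recall some standard facts from \cite[\S\S3.6 and 4.2]{FM}. The group $G_S$ acts on $\pi_1(X,y)$. The classes that are the identity on $S$ and become trivial on the unmarked surface $X$ form the \emph{handle-pushing subgroup} $P_S$. It acts trivially on $H_1(\Sigma,\Z)$, so it is a normal subgroup of $G_S$. It is a central extension
$$1\to\langle\delta\rangle\to P_S\to\pi_1(X,y)\to1,$$
where $\delta$ is the Dehn twist about $\partial S$. We write $f\mapsto\bar f$ for the projection, normalized so that $f$ acts on $\pi_1(X,y)$ as $\inn(\bar f)$. The projection is $G_S$-equivariant, and $G_S$ centralizes $\delta$.

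\begin{proposition}\label{prop:nolift}
If $g\geq3$, then $\G_g[N]\to\Out(\Pi)$ does not lift to a homomorphism $\sigma:\G_g[N]\to\Aut(\Pi)$.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ exists.

\emph{Step 1: each handle determines a scalar.} Let $S$ be a handle and $h\in G_S$. The automorphism $\sigma(h)$ agrees with the geometric action of $h$ up to an inner automorphism, so it descends to an automorphism $\bar\sigma(h)$ of the quotient $\Pi_X$ of $\Pi$. For $f\in P_S$, this automorphism is inner, say $\bar\sigma(f)=\inn(\phi(f))$. We obtain a homomorphism $\phi:P_S\to\Pi_X$ with
\begin{equation}\label{eq:equiv}
\phi(hfh^{-1})=\bar\sigma(h)(\phi(f))\qquad(h\in G_S,\ f\in P_S).
\end{equation}

The group $G_S$ contains the $N$th power of every Dehn twist supported off $S$. Its image in the automorphism group of $H_1(X,\Zl)$ thus contains the transvection $v\mapsto v+N\langle v,w\rangle w$ for every primitive integral class $w$. These transvections have no common nonzero fixed vector. An endomorphism that commutes with them preserves the line through each $w$, so it is a scalar. By \eqref{eq:equiv}, the homology class $[\phi(\delta)]$ is fixed, hence zero. So $\phi$ induces an equivariant endomorphism of $H_1(X,\Zl)$, and there is a $c_S\in\Zl$ with
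\begin{equation}\label{eq:scalar}
[\phi(f)]=c_S[\bar f]\qquad(f\in P_S).
\end{equation}

\emph{Step 2: the scalar is $1/(g-1)$.} Let $f$ be a homeomorphism of $\Sigma$ that acts trivially on homology and fixes a point $x$. A path from the base point to $x$ makes $f$ act on $\Pi$ by an automorphism $f_x$, and $\sigma(f)=\inn(u)\circ f_x$ for a unique $u\in\Pi$. Put $d_x(f)=[u]\in H_1(\Sigma,\Zl)$. Because $f$ acts trivially on homology, $d_x(f)$ is independent of the path and is additive in $f$. It depends only on the isotopy class of $f$ relative to $x$.

Choose disjoint handles $S_1,\dots,S_g$, with collapsed surfaces $X_i$ and scalars $c_i$, and fix $j$. Collapsing every $S_i$ with $i\neq j$ turns $\Sigma$ into a torus with $g-1$ marked points $y_i$. Identify this torus with $\R^2/\Z^2$ so that the $y_i$ lie at distinct heights, and cut it into $g-1$ horizontal annuli $A_i$, with $y_i$ in the interior of $A_i$.

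Let $f_i$ be the homeomorphism of $\Sigma$ given by a right Dehn twist just inside the upper boundary of $A_i$ and a left Dehn twist just inside its lower boundary. It pushes $S_i$ once around $A_i$. Thus $f_i\in P_{S_i}$, and all the $[\bar f_i]$ map to the same primitive class $a$ in the homology of the torus. The two twists next to each cutting circle cancel. Hence $\prod_{i\neq j}f_i$ is isotopic to the identity relative to these $g-1$ handles.

Take $r\neq j$ and a point $x\in S_r$. The map $f_r$ acts on $\pi_1(X_r,x)$ as $\inn(\bar f_r)$. For $i\neq r,j$, the map $f_i$ acts trivially on $\pi_1(X_i,x)$, since on $X_i$ its two twists cancel within the annulus $A_i$, which misses $x$. By \eqref{eq:scalar}, the image of $d_x(f_i)$ in the homology of the torus is therefore $(c_r-1)a$ for $i=r$, and $c_ia$ otherwise. These images add up to zero, so
$$\sum_{i\neq j}c_i=1.$$
As this holds for every $j$, all the $c_i$ are equal to one $c\in\Zl$, and $(g-1)c=1$.

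\emph{Step 3: the scalar has square $1$.} Take $S=S_1$. Since $c$ is a unit, \eqref{eq:scalar} shows that $\phi(P_S)$ spans $\Pi_X^\ab$, so it is dense in the pro-$\ell$ group $\Pi_X$. Then $\phi(\delta)$ is central, hence trivial. Thus $\phi$ factors through $\pi_1(X,y)$ and extends to a surjective endomorphism of $\Pi_X$. As $\Pi_X$ is finitely generated, this is an automorphism, and it acts on $\Pi_X^\ab$ by $c$.

The automorphism $t$ is induced by a Dehn twist $h$ about a separating curve disjoint from $S$. This twist acts trivially on homology, so $h\in G_S$. Now \eqref{eq:equiv} reads $\phi\circ t=\bar\sigma(h)\circ\phi$, and $\bar\sigma(h)=t$ in $\Out(\Pi_X)$. Lemma \ref{lem:square} gives $c^2=1$. Therefore $(g-1)^2=1$, a contradiction.
\end{proof}

\section{The Proofs of Theorems 1 and 2}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Let $K_n$ be the function field of $\M_{g,n/k}[N]$, and let $C/K_0$ be the generic curve. We use induction on $n$. Replacing $N$ by a multiple prime to $p$ enlarges $K_0$, so Proposition \ref{prop:nopoint} gives $C(K_0)=\emptyset$ for every $N$. For $n\geq1$, the field $K_n$ is the function field of $C_{K_{n-1}}$. A point of $C(K_n)$ is thus a $K_{n-1}$-morphism from this curve to itself. If it is constant, it is a point of $C(K_{n-1})$, and so one of the first $n-1$ tautological points. Otherwise it is the identity by Lemma \ref{lem:self}, and this is the $n$th tautological point.
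\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
Suppose that there is a section. It restricts to a section over any finite extension of $L$, so we may enlarge $q$ and replace $N$ by a multiple prime to $p$. Take $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$, and replace $N$ by $\ell^2N$. Then $\ell$ divides $N$, and Lemma \ref{lem:compare} applies to $M=\M_{g/W}[N]$.

The section gives a lift $\sigma$ of $\rho$ on $G_L$. By Lemma \ref{lem:unram}, it factors through $\pi_1(\M_{g/\F_q}[N])$, and we restrict it to $\pi_1(M_k)$. Since $\ell$ divides $N$, the group $\pi_1(M)$ acts trivially on $\Pi^\ab/\ell$. The automorphisms of $\Pi$ that act trivially on $\Pi^\ab/\ell$ form a pro-$\ell$ group. Hence $\sigma$ factors through $\pi_1(M_k)^{(p')}$, and $\rho$ factors through $\pi_1(M)^{(p')}$. By Lemma \ref{lem:compare}, $\sigma$ extends to a lift of $\rho$ on $\pi_1(M)$.

Choose an embedding $W\hookrightarrow\C$. The topological fundamental group of $M(\C)$ is $\G_g[N]$, and its monodromy is the natural outer action on $\Pi$. Composing $\sigma$ with $\G_g[N]\to\pi_1(M_\C)\to\pi_1(M)$ gives a lift of this action. This contradicts Proposition \ref{prop:nolift}.
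\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
By Theorem \ref{thm:sections}, there are no sections, and hence no rational points.
\end{proof}

\end{document}
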